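\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A_{\mathrm f}}
\newcommand{\ef}{e_{\mathrm f}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\tG}{\widetilde G}
\newcommand{\tK}{\widetilde K}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
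\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\FJ}{FJ}

\title{The Serre--Stark theorem for Siegel modular forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Siegel modular form of degree $n$ and weight $n/2$ is a linear combination of theta series of the same level, and we give an explicit basis for every level and character. For $n=1$ this is the theorem of Serre and Stark. In degree two we obtain a class number formula for the dimension of the space of weight one forms on $\Gamma_0(N)$, which shows that this space does not always vanish.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Siegel modular forms of critical weight}

Let $\mathbb H_n$ be the Siegel upper half-space of degree $n\geq1$. Write elements of $\Sp_{2n}$ as $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, and let $\Gamma(N)\subset\Gamma_0(N)\subset \Sp_{2n}(\Z)$ be the subgroups defined by $\gamma\equiv1$ and by $C\equiv0$ modulo $N$. Put $e(z)=\exp(2\pi iz)$ and $\theta_0(Z)=\sum_{v\in\Z^n}e({}^tvZv)$. For $\gamma\in\Gamma_0(4)$ set $j(\gamma,Z)=\theta_0(\gamma Z)/\theta_0(Z)$. The factor of automorphy of weight $n/2$ is
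\[
J(\gamma,Z)=\begin{cases}\det(CZ+D)^{n/2}& n\text{ even},\\ j(\gamma,Z)^n& n\text{ odd}.\end{cases}
\]
When $n$ is odd, the level $N$ is always assumed divisible by $4$. Let $M_{n/2}(\Gamma(N))$ be the space of holomorphic $f:\mathbb H_n\to\CC$ with $f(\gamma Z)=J(\gamma,Z)f(Z)$ for $\gamma\in\Gamma(N)$, holomorphic at the cusps if $n=1$. For a Dirichlet character $\chi$ modulo $N$, the subspace $M_{n/2}(\Gamma_0(N),\chi)$ is defined by $f(\gamma Z)=\chi(\det D)J(\gamma,Z)f(Z)$ for $\gamma\in\Gamma_0(N)$.

The weight $n/2$ is a threshold. Forms of smaller weight are \emph{singular}, that is, their Fourier coefficients at positive definite matrices vanish (\cite{Res75}, \cite{Fre91}). This property was used by Freitag \cite{Fre77} in level one, and by Howe \cite{How81} in general, to express them as sums of theta series. In weight $n/2$ no non-zero form is singular, and cusp forms appear.

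For $n=1$, Shimura asked whether forms of weight $1/2$ are still sums of theta series. Serre and Stark \cite{SS77} proved that they are, and found a basis of $M_{1/2}(\Gamma_0(N),\chi)$. Weissauer \cite{Wei92} showed that forms of degree $2$ and weight $1$ are sums of binary theta series. For the full modular group, he studied small weights in all degrees in \cite{Wei86}. To our knowledge, the spaces of arbitrary level and character had not been determined for any $n\geq2$. Even for $n=2$ and trivial $\chi$, it was an open question whether they can be non-zero \cite[\S1]{LW24}. We determine them for all $n$, $N$ and $\chi$.

\subsection{Bases of theta series}

By a \emph{lattice} we mean a positive definite even lattice $L$ of rank $n$, with bilinear form $(\cdot,\cdot)$ and quadratic form $Q(v)=\frac12(v,v)$. It has a dual $L^\vee$, a determinant $\det L=|L^\vee/L|$ and a finite isometry group $\Or(L)$. Its level $N_L$ is the least positive integer with $N_LQ(L^\vee)\subset\Z$. Let $\chi_L$ be the primitive Dirichlet character attached to $\Q(\sqrt{(-1)^{n/2}\det L})$ if $n$ is even, and to $\Q(\sqrt{2\det L})$ if $n$ is odd. Its conductor divides $N_L$. For an $n$-tuple of vectors $x=(x_1,\dots,x_n)$, let $Q(x)$ be the matrix $\frac12((x_i,x_j))_{i,j}$. Each $\mu\in(L^\vee/L)^n$ has a theta series
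\[
\theta_{L,\mu}(Z)=\sum_{x\in\mu+L^n}e(\tr Q(x)Z).
\]
The first theorem says that these series account for all forms of critical weight, with no loss in the level. Its proof occupies \S\S\ref{sec:FJ}--\ref{sec:level}.

\begin{theorem}\label{thm:span}
The space $M_{n/2}(\Gamma(N))$ is spanned by the series $\theta_{L,\mu}$, where $L$ runs over the lattices of level dividing $N$ and $\mu$ over $(L^\vee/L)^n$.
\end{theorem}

Theorem~\ref{thm:decomposition} refines this to a direct sum decomposition indexed by isometry classes of lattices. For $\Gamma_0(N)$ we can give a basis. Let $\psi$ be a primitive Dirichlet character, of conductor $r_\psi$; the trivial character is equal to $1$ on all of $\Z$. Set
\[
\theta_{L}^{\psi}(Z)=\sum_{x\in L^n}\psi(\det x)\,e(\tr Q(x)Z).
\]
The determinant is taken in a basis of $L$, whose choice affects only the sign of $\theta_L^\psi$. Such series appear in the work of Andrianov and Kalinin \cite{AK79} on standard $L$-functions. The next theorem is established in \S\ref{subsec:basis}.

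\begin{theorem}\label{thm:basis}
A basis of $M_{n/2}(\Gamma_0(N),\chi)$ is given by the series $\theta_L^\psi$, where $L$ runs over isometry classes of lattices and $\psi$ over primitive Dirichlet characters such that
\begin{enumerate}
\item[(i)] $r_\psi^2N_L$ divides $N$;
\item[(ii)] $\chi(d)=\psi(d)\chi_L(d)$ for all $d$ prime to $N$;
\item[(iii)] $\psi(\det\sigma)=1$ for all $\sigma\in\Or(L)$.
\end{enumerate}
\end{theorem}

For $n=1$ and $Q(u)=tu^2$, the series is $\sum_u\psi(u)e(tu^2\tau)$. Condition (i) reads $4r_\psi^2t\mid N$ and (iii) says that $\psi$ is even. This is \cite[Theorem~A]{SS77}, which is an input to our proof.

We use it through Fourier--Jacobi coefficients of index of size $n-1$, whose theta components have weight $1/2$. Applying the Serre--Stark theorem to such components is an idea of Skoruppa \cite{Sko08}, and it is used in \cite{IS07} and \cite{LW24} to prove vanishing results. The difficulty is to assemble the theta series found in infinitely many Fourier--Jacobi coefficients into a theta series of degree $n$. We avoid doing so directly. We show instead that the vanishing of a certain family of Fourier coefficients is a condition invariant under an $S$-adic symplectic group. After cutting off the Fourier expansion $S$-adically, as in Howe's theory of rank \cite{How81}, these coefficients can be matched by a theta series, and a positivity argument finishes the proof. Cuspidal and non-cuspidal forms are treated together. We do not need the criteria of Li \cite{Li89} and Kudla--Rallis \cite{KR94} for a cusp form to be a theta series. The control of the level rests on the description of invariants of finite Weil representations due to Nebe, Rains and Sloane \cite{NRS06}.

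\subsection{Weight one in degree two}

Let $n=2$ and let $M_1(\Gamma_0(N))$ be the space with trivial character. Ibukiyama and Skoruppa \cite{IS07} proved that it vanishes for squarefree $N$. Li and Wang \cite{LW24} extended this to all $N$ divisible neither by $2^6$ nor by the cube of a prime $p\equiv3\bmod4$. They ask whether it vanishes for every $N$, and suggest that it does. Theorem~\ref{thm:basis} gives its dimension, and the answer is negative.

For a negative discriminant $-\Delta$, let $h(-\Delta)$ be the order of the class group of primitive positive binary forms of that discriminant, and $h_2(-\Delta)$ the order of its $2$-torsion subgroup. Let $-d_\Delta$ be the discriminant of $\Q(\sqrt{-\Delta})$, and let $\sigma_0$ count divisors. The following corollary is deduced in \S\ref{subsec:weightone}.

\begin{cor}\label{cor:weightone}
For $n=2$ and every $N\geq1$,
\[
\dim M_1(\Gamma_0(N))=\frac12\sum_{\Delta d_\Delta^2\mid N}\sigma_0\Big(\frac N{\Delta d_\Delta^2}\Big)\big(h(-\Delta)-h_2(-\Delta)\big),
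\]
where $-\Delta$ runs over negative discriminants. The least $N$ for which this is non-zero is $972$. At that level the space is spanned by
\[
\sum_{x\in \mathrm M_2(\Z)}\Big(\frac{\det x}{3}\Big)\,e\Big(\tr\Big({}^tx\begin{pmatrix}4&1\\1&7\end{pmatrix}xZ\Big)\Big).
\]
\end{cor}

\subsection{Organization of the paper}

Section~\ref{sec:setup} recalls the action of the metaplectic group on modular forms and the known results that we use. In \S\ref{sec:FJ} we turn Fourier--Jacobi coefficients into vectors of a Weil representation. In \S\ref{sec:span} we prove that every form of weight $n/2$ is a sum of theta series of some level. The level is determined in \S\ref{sec:level}, which completes Theorem~\ref{thm:span}. Theorem~\ref{thm:basis} and Corollary~\ref{cor:weightone} follow in \S\ref{sec:basis}.

\section{Modular forms and Weil representations}\label{sec:setup}

\subsection{General notations}

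\subsubsection{}
Let $\Af$ be the finite adeles of $\Q$, and $\ef$ the character of $\Af/\widehat\Z$ with $\ef(t)=e(-t)$ for $t\in\Q$. Write $T[g]={}^tgTg$. For $g\in\GL_n$ and $b\in\Sym_n$ put
\[
\mm(g)=\begin{pmatrix}g&0\\0&{}^tg^{-1}\end{pmatrix},\qquad \nn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
\]
Let $\iota:\SL_2\to\Sp_{2n}$ be the embedding in the coordinates $n$ and $2n$.

Let $\tG$ be the metaplectic double cover of $\Sp_{2n}(\Af)$, and $\tK$ the inverse image of $\Sp_{2n}(\widehat\Z)$. The elements $\nn(b)$ lift canonically, and $\iota$ lifts to the metaplectic cover $\widetilde{\SL}_2(\Af)$. In $\tG$, the symbol $\mm(g)$ stands for either lift, the same one throughout a formula.

The inverse image of $\Sp_{2n}(\Q)$ is dense in $\tG$. By the product formula \cite{Weil64}, it is the group of pairs $(\gamma,\epsilon)$ with $\epsilon$ a holomorphic square root of $\det(CZ+D)$. If $4\mid N$, let $K(N)$ be the closure of $\{(\gamma,j(\gamma,\cdot)):\gamma\in\Gamma(N)\}$. It maps isomorphically onto the principal congruence subgroup of level $N$ of $\Sp_{2n}(\widehat\Z)$. If $n$ is even and $4\nmid N$, let $K(N)$ be the full inverse image of that subgroup. In both cases $K(N)$ is open and normal in $\tK$, and contains $\nn(Nb)$ for $b\in\Sym_n(\widehat\Z)$.

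\subsubsection{}
Put $\cM=\bigcup_NM_{n/2}(\Gamma(N))$ and $f|(\gamma,\epsilon)=\epsilon(Z)^{-n}f(\gamma Z)$. The left action $f\mapsto f|(\gamma,\epsilon)^{-1}$ extends to a smooth representation of $\tG$ on $\cM$, and $\cM^{K(N)}=M_{n/2}(\Gamma(N))$ is finite dimensional. Write $f=\sum_Ta_T(f)e(\tr TZ)$, with $T\in\Sym_n(\Q)$ positive semi-definite. For $b\in\Sym_n(\Af)$ and $g\in\GL_n(\Q)$ we have
\begin{equation}\label{eq:coeff}
a_T(\nn(b)f)=\ef(\tr Tb)\,a_T(f),\qquad a_T(\mm(g)f)=c(g)\,a_{T[g]}(f),
\end{equation}
where $c(g)\in\CC^\times$ depends only on the lift $\mm(g)$.

\subsubsection{}\label{subsubsec:weil}
Let $V$ be a positive definite quadratic space of dimension $n$ over $\Q$. The group $\tG$ acts on the Schwartz space $\cS(V(\Af)^n)$ by the Weil representation \cite{Weil64}. This is a restricted tensor product over the primes, it commutes with $\Or(V)$, and
\begin{equation}\label{eq:weil}
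(\nn(b)\varphi)(x)=\ef(\tr Q(x)b)\varphi(x),\qquad(\mm(g)\varphi)(x)=c_V(g)\varphi(xg).
\end{equation}
Here $c_V$ is a smooth character of the group of lifts $\mm(g)$. An element $\iota(s)$ acts on the last variable $x_n$ by $\omega_V(s)$, where $\omega_V$ is the Weil representation of $\widetilde{\SL}_2(\Af)$ on $\cS(V(\Af))$. At each prime, $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts in $\omega_V$ by a multiple of the Fourier transform. The map
\[
\theta:\cS(V(\Af)^n)\to\cM,\qquad\theta(\varphi)=\sum_{x\in V^n}\varphi(x)e(\tr Q(x)Z),
\]
is $\tG$-equivariant. In particular $c_V(g)=c(g)$ for rational $g$. Let $\Theta\subset\cM$ be the sum of the images of $\theta$ over all $V$. It is stable under $\tG$.

For a rational positive definite $T$, let $V_T$ be $\Q^n$ with the form $Q(v)=T[v]$. Then $V_T^n=\mathrm M_n(\Q)$ and $Q(x)=T[x]$.

\subsubsection{}
Let $L$ be a lattice with $N_L\mid N$. For $\gamma\in\Gamma_0(N)$ we have the classical transformation formula
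\begin{equation}\label{eq:transformation}
\theta_{L,\mu}(\gamma Z)=\chi_L(\det D)\,J(\gamma,Z)\,e\big(\tr Q(\mu)A\,{}^tB\big)\,\theta_{L,\mu A}(Z);
\end{equation}
see \cite[Chapter~1, \S\S3--4]{AZ95}. The formula for odd rank follows from the one for even rank on multiplying by $\theta_0$. In particular $\theta_{L,\mu}\in M_{n/2}(\Gamma(N))$.

The group generated by $Q(L^\vee)$ contains $(L,L^\vee)=\Z$, so it equals $N_L^{-1}\Z$. Therefore
\begin{equation}\label{eq:levels}
N_{rL}=r^2N_L\quad(r\geq1),\qquad N_L\mid N_\Lambda\quad\text{if }\Lambda\subset L.
\end{equation}

\subsection{Forms of small weight}

We need three facts. The first is the description of singular weights recalled in the introduction (\cite{Res75}, \cite{Fre91}): a non-zero singular form has weight less than $n/2$.

\begin{lem}\label{lem:nonsingular}
If $f\in\cM$ and $a_T(f)=0$ for all positive definite $T$, then $f=0$.
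\end{lem}

The second is the well-known square integrability of forms of small weight.

\begin{lem}\label{lem:unitary}
The space $\cM$ has a $\tG$-invariant positive definite inner product $\langle\cdot,\cdot\rangle$.
\end{lem}

\begin{proof}
We take the Petersson product divided by the covolume, so only convergence has to be checked. A fundamental domain for $\Gamma(N)$ is covered by finitely many $\Sp_{2n}(\Z)$-translates of Siegel's fundamental domain, on which all elements of $\cM$ are bounded. On that domain $\operatorname{Re}Z$ is bounded and $Y=\operatorname{Im}Z$ is reduced. Thus its diagonal entries satisfy $1\ll y_1\leq\dots\leq y_n$, we have $|y_{ij}|\leq y_i/2$ for $i<j$, and $\det Y\asymp\prod y_i$. Hence
\[
\int(\det Y)^{n/2-n-1}\,dY\ll\int_{1\ll y_1\leq\dots\leq y_n}\prod_{i=1}^ny_i^{n/2-i}\frac{dy_i}{y_i}.
\]
This converges, because $\sum_{i\geq l}(n/2-i)=-l(n-l+1)/2$ is negative for $1\leq l\leq n$.
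\end{proof}

The third is a consequence of \cite[Theorem~A]{SS77}, which is the case $n=1$ of Theorem~\ref{thm:basis}.

\begin{lem}\label{lem:SS}
Let $h$ be a modular form of degree one and weight $1/2$ for some $\Gamma(N)$, with the multiplier $j$. There are even functions $\varphi_t\in\cS(\Af)$, indexed by squarefree $t\geq1$ and almost all zero, such that
\[
h(\tau)=\sum_t\sum_{u\in\Q}\varphi_t(u)e(tu^2\tau).
\]
\end{lem}

\begin{proof}
The function $h(N^2\tau)$ is modular for $\Gamma_1(N^3)$, so it is a sum of forms on $\Gamma_0(N^3)$ with character. Apply the theorem of Serre and Stark and rescale $u$.
\end{proof}

\section{Fourier--Jacobi coefficients}\label{sec:FJ}

This section shows that the Fourier coefficients of any $f\in\cM$ behave like those of a theta series as long as only one vector is allowed to vary.

Fix a rational positive definite $T$. Let $v_1,\dots,v_n$ be the standard basis of $V=V_T$, and let $W$ be the span of $v_1,\dots,v_{n-1}$. For $v\in V(\Af)$, let $g_v$ be the matrix with columns $v_1,\dots,v_{n-1},v$.

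\begin{prop}\label{prop:FJ}
There is a linear map $\FJ_T:\cM\to\cS(V(\Af))$ with the following properties.
\begin{enumerate}
\item[(i)] $\FJ_T(\iota(s)f)=\omega_V(s)\FJ_T(f)$ for all $s\in\widetilde{\SL}_2(\Af)$.
\item[(ii)] If $g_v\in\GL_n(\Af)$, there is a constant $\kappa\neq0$ such that $a_T(\mm(g_v)f)=\kappa\FJ_T(f)(v)$ for all $f\in\cM$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T'$ be the upper left block of $T$ of size $n-1$. The rational positive semi-definite matrices with this block are the
\[
T(y,\nu)=\begin{pmatrix}T'&T'y\\{}^tyT'&Q(y)+\nu\end{pmatrix},\qquad y\in W,\ \nu\in\Q_{\geq0}.
\]
Write $Z=\left(\begin{smallmatrix}Z'&z\\{}^tz&\tau\end{smallmatrix}\right)$ with $z\in W\otimes\CC$. The coefficient of $e(\tr T'Z')$ in $f$ is
\[
\phi_f(\tau,z)=\sum_{y\in W}h_y(\tau)\,e\big(Q(y)\tau+(y,z)\big),\qquad h_y(\tau)=\sum_\nu a_{T(y,\nu)}(f)e(\nu\tau).
\]
For a rational element $s=\left(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),\epsilon\right)$ we have $\phi_{f|\iota(s)}=\phi_f|s$, where
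\[
(\phi|s)(\tau,z)=\epsilon(\tau)^{-n}e\Big(\frac{-cQ(z)}{c\tau+d}\Big)\phi\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big).
\]

We recall the theta decomposition (see \cite{Zie89}). As $f$ has finite level, there is an even lattice $\Lambda'$ of full rank in $W$ such that $y\mapsto h_y$ is supported on $\Lambda'^\vee$ and invariant under $\Lambda'$. So $\phi_f=\sum_{y\in\Lambda'^\vee/\Lambda'}h_y\vartheta_y$, where
\[
\vartheta_y(\tau,z)=\sum_{w\in y+\Lambda'}e\big(Q(w)\tau+(w,z)\big).
\]
The $\vartheta_y$ are linearly independent as functions of $z$. They transform among themselves in weight $(n-1)/2$ under the metaplectic cover of $\SL_2(\Z)$, and each transforms with the factor $j^{n-1}$ under a principal congruence subgroup. Hence each $h_y$ transforms with the factor $j$ under a principal congruence subgroup. It is holomorphic at the cusps, because for integral $s$ its translate by $s$ is a combination of the theta components of $\phi_{f|\iota(s)}$.

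Apply Lemma~\ref{lem:SS} to the finitely many functions $h_y$. Let $W_t=W\oplus\Q$ with $Q(y,u)=Q(y)+tu^2$. We obtain functions $\varphi_t\in\cS(W_t(\Af))$, even in $u$ and almost all zero, such that
\begin{equation}\label{eq:jacobitheta}
\phi_f=\sum_t\vartheta(\varphi_t),\qquad\text{where }\ \vartheta(\varphi)(\tau,z)=\sum_{v\in W_t}\varphi(v)e\big(Q(v)\tau+(v,z)\big).
\end{equation}
Comparing coefficients gives
\begin{equation}\label{eq:phit}
2\varphi_t(y,u)=a_{T(y,tu^2)}(f),\qquad y\in W,\ u\in\Q^\times.
\end{equation}
These points are dense in $W_t(\Af)$. So \eqref{eq:jacobitheta} and evenness in $u$ determine the $\varphi_t$, and they depend linearly on $f$.

Each $W_t$ is positive definite of dimension $n$. The transformation law of Jacobi theta series therefore reads $\vartheta(\varphi)|s^{-1}=\vartheta(\omega_{W_t}(s)\varphi)$ for rational $s$. The operator $\omega_{W_t}(s)$ commutes with the reflection $u\mapsto-u$. By uniqueness, the functions attached to $\iota(s)f$ are the $\omega_{W_t}(s)\varphi_t$. By density and smoothness this holds for all $s\in\widetilde{\SL}_2(\Af)$.

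Now choose $t$ and an isometry $V\simeq W_t$ which is the identity on $W$, and put $\FJ_T(f)=2\varphi_t$. We have proved (i), and \eqref{eq:phit} becomes
\[
\FJ_T(f)(v)=a_{T[g_v]}(f),\qquad v\in V\setminus W.
\]
In particular $a_T(f)=\FJ_T(f)(v_n)$. For $y\in W$ let $u_y=g_{v_n+y}$. Since $g_vu_y=g_{v+y}$, formula \eqref{eq:coeff} gives
\[
\FJ_T(\mm(u_y)f)(v)=\pm\FJ_T(f)(v+y),
\]
with a sign depending only on the lift. By density this extends to $y\in W(\Af)$. By (i) and \eqref{eq:weil}, the element $\mm(\diag(1,\dots,1,d))$ with $d\in\Af^\times$ sends $\FJ_T(f)$ to a non-zero multiple of $v\mapsto\FJ_T(f)(dv)$. Every invertible $g_v$ is a product $u_y\diag(1,\dots,1,d)$ with $v=d(v_n+y)$, so (ii) follows.
\end{proof}

\section{Generation by theta series}\label{sec:span}

The aim of this section is the following statement, which is Theorem~\ref{thm:span} without control of the level.

\begin{theorem}\label{thm:MTheta}
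We have $\cM=\Theta$.
\end{theorem}

\subsection{Unimodular coefficients}

Let $S$ be a finite set of primes containing $2$. Put $R=\Z[1/p:p\in S]$, $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$. Let $\tG_S\subset\tG$ be the inverse image of $\Sp_{2n}(\Q_S)$, and let $K^S\subset K(4)$ be the lift of $\prod_{p\notin S}\Sp_{2n}(\Z_p)$. These two groups commute, so $\tG_S$ acts on $\cM_S=\cM^{K^S}$.

Let $\cU_S$ be the set of positive definite symmetric matrices in $\GL_n(R)$. For $T\in\cU_S$ and $p\notin S$, the module $\Z_p^n$ is self-dual in $V_T\otimes\Q_p$. Hence, in the Weil representation of $V_T$, the group $K^S$ fixes the characteristic function $\varphi^\circ$ of $\prod_{p\notin S}\mathrm M_n(\Z_p)$.

For $T\in\cU_S$ and $f\in\cM_S$ define
\[
\cW_T(f)(g)=c_{V_T}(g)^{-1}a_T(\mm(g)f),\qquad g\in\GL_n(\Q_S).
\]
This function is locally constant and does not depend on the lift $\mm(g)$. For $b\in\Sym_n(\Q_S)$ and $\gamma\in\GL_n(R)$ it satisfies
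\begin{align}
\cW_T(\nn(b)f)(g)&=\ef(\tr T[g]b)\,\cW_T(f)(g),\label{eq:Wn}\\
\cW_T(f)(\gamma g)&=\cW_{T[\gamma]}(f)(g).\label{eq:Wgamma}
\end{align}
Both follow from \eqref{eq:coeff}. For the second, we use that $c=c_{V_T}$ on rational elements, and that the rational element $\mm(\gamma)$ is the product of its component at $S$ and an element of $K^S$, which fixes both $\cM_S$ and $\varphi^\circ$. Put
\[
\cN_S=\{f\in\cM_S:\cW_T(f)=0\text{ for all }T\in\cU_S\}.
\]

\begin{prop}\label{prop:stable}
The space $\cN_S$ is stable under $\tG_S$.
\end{prop}

\begin{proof}
It is stable under the $\mm(g)$ by definition, and under the $\nn(b)$ by \eqref{eq:Wn}. Together with the $\iota(s)$ for $s$ above $\SL_2(\Q_S)$, these generate $\tG_S$. So let $f\in\cN_S$ and $f'=\iota(s)f$ for such an $s$.

Let $T\in\cU_S$ and $V=V_T$. Consider the slice
\[
X=\{v\in V(\Af):\text{the component of $v$ at each $p\notin S$ is $v_n$}\}\simeq V(\Q_S).
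\]
For $v$ in a dense subset of $X$, the matrix $g_v$ lies in the subgroup $\GL_n(\Q_S)$ of $\GL_n(\Af)$. By Proposition~\ref{prop:FJ}(ii), $\FJ_T(f)$ vanishes on $X$. The operator $\omega_V(s)$ acts only on the variables at $S$. By Proposition~\ref{prop:FJ}(i), $\FJ_T(f')$ also vanishes on $X$. Using (ii) again, we get
\[
\cW_T(f')(\diag(1,\dots,1,d))=0\qquad\text{for all }T\in\cU_S\text{ and }d\in\Q_S^\times.
\]
By \eqref{eq:Wgamma}, each $\cW_T(f')$ then vanishes at $\gamma\diag(1,\dots,1,d)$ for every $\gamma\in\SL_n(R)$. These elements are dense in $\GL_n(\Q_S)$, since $\SL_n(R)$ is dense in $\SL_n(\Q_S)$. Thus $f'\in\cN_S$.
\end{proof}

\subsection{Truncation of Fourier expansions}

Let $\Omega$ be a compact open subset of $\Sym_n(\Q_S)$. For $f\in\cM_S$ set
\[
f_\Omega=\sum_{T\in\Omega}a_T(f)e(\tr TZ).
\]
By Fourier inversion, $1_\Omega(T)=\int\beta(b)\ef(\tr Tb)\,db$ for a Schwartz function $\beta$ on $\Sym_n(\Q_S)$ with $\beta(-b)=\overline{\beta(b)}$. By \eqref{eq:coeff}, $f_\Omega=\int\beta(b)\nn(b)f\,db$. Hence $f\mapsto f_\Omega$ is a self-adjoint idempotent operator on $\cM_S$, and \eqref{eq:Wn} gives
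\begin{equation}\label{eq:truncation}
\cW_T(f_\Omega)(g)=1_\Omega(T[g])\,\cW_T(f)(g).
\end{equation}

\begin{prop}\label{prop:match}
If $\Omega\subset\GL_n(\Q_S)$, then $f_\Omega\in\Theta+\cN_S$ for every $f\in\cM_S$.
\end{prop}

\begin{proof}
The set $\Omega'=\{T[k]:T\in\Omega,\ k\in\GL_n(\Z_S)\}$ is compact in $\GL_n(\Q_S)$. So the matrices of $\cU_S\cap\Omega'$ have bounded denominators. Their determinants are positive units of $R$ with bounded valuations, hence take finitely many values. By reduction theory, $\cU_S\cap\Omega'$ is a finite union of $\GL_n(\Z)$-classes.

Suppose that $\cW_T(f_\Omega)(g)\neq0$, and write $g=\gamma k$ with $\gamma\in\GL_n(R)$ and $k\in\GL_n(\Z_S)$. By \eqref{eq:truncation}, $T[\gamma]\in\cU_S\cap\Omega'$. This has two consequences. First, $\cW_T(f_\Omega)=0$ unless $T$ lies in one of finitely many $\GL_n(R)$-classes. Let $T_1,\dots,T_l$ represent them. Second, if $O_i=\{\gamma\in\GL_n(R):T_i[\gamma]=T_i\}$, the support of $\cW_{T_i}(f_\Omega)$ meets only finitely many double cosets in $O_i\backslash\GL_n(\Q_S)/\GL_n(\Z_S)$. It is therefore contained in $O_iX_i$ for a compact open set $X_i\subset\GL_n(\Q_S)$.

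As $T_i$ is definite, $O_i$ is discrete in $\GL_n(\Q_S)$. The function $\rho_i(g)=\sum_{\gamma\in O_i}1_{X_i}(\gamma g)$ is thus finite and locally constant, and it is positive on $X_i$. Let $\varphi_i\in\cS(\mathrm M_n(\Q_S))$ be equal to $\cW_{T_i}(f_\Omega)/\rho_i$ on $X_i$ and to zero elsewhere. By \eqref{eq:Wgamma}, $\cW_{T_i}(f_\Omega)$ is left invariant under $O_i$, so
\begin{equation}\label{eq:partition}
\sum_{\gamma\in O_i}\varphi_i(\gamma g)=\cW_{T_i}(f_\Omega)(g).
\end{equation}
Form the theta series $\theta_i=\theta(\varphi_i\otimes\varphi^\circ)\in\Theta\cap\cM_S$ on the space $V_{T_i}$. For $T\in\cU_S$ and $g\in\GL_n(\Q_S)$, formula \eqref{eq:weil} gives
\[
a_T(\mm(g)\theta_i)=c_{V_{T_i}}(g)\sum_{\substack{\gamma\in\mathrm M_n(R)\\T_i[\gamma]=T}}\varphi_i(\gamma g).
\]
Taking determinants shows that every $\gamma$ in this sum lies in $\GL_n(R)$. Hence $\cW_T(\theta_i)=0$ unless $T$ is in the class of $T_i$. By \eqref{eq:partition}, $\cW_{T_i}(\theta_i)=\cW_{T_i}(f_\Omega)$. With \eqref{eq:Wgamma}, this proves that $f_\Omega-\sum_i\theta_i\in\cN_S$.
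\end{proof}

\subsection{Proof of Theorem~\ref{thm:MTheta}}

Let $4\mid N$ and $E=M_{n/2}(\Gamma(N))$. This space is finite dimensional. By Lemma~\ref{lem:nonsingular}, its elements are determined by their coefficients at finitely many positive definite matrices. Choose $S$ containing the primes dividing $N$, and so large that these matrices lie in $\cU_S$. Then $E\subset\cM_S$ and $E\cap\cN_S=0$.

Let $\pi:\cM\to E$ be the average over $K(N)$, which is the orthogonal projection onto $E$. It preserves $\Theta$. Since $K(N)=(K(N)\cap\tG_S)K^S$, it also preserves $\cN_S$ by Proposition~\ref{prop:stable}. Therefore $\pi(\cN_S)=0$.

Let $f\in E$ be orthogonal to $E\cap\Theta$, and let $T$ be any rational positive definite matrix. Choose a compact open neighbourhood $\Omega$ of $T$ in $\Sym_n(\Q_S)\cap\GL_n(\Q_S)$. By Proposition~\ref{prop:match}, $\pi(f_\Omega)\in E\cap\Theta$. Hence
\[
\langle f_\Omega,f_\Omega\rangle=\langle f,f_\Omega\rangle=\langle f,\pi(f_\Omega)\rangle=0.
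\]
So $f_\Omega=0$, and in particular $a_T(f)=0$. By Lemma~\ref{lem:nonsingular}, $f=0$. Thus $E\subset\Theta$ for every $N$ divisible by $4$. \qed

\section{The level of a theta series}\label{sec:level}

We now decompose $\cM$ under $\tK$ into pieces indexed by lattices, in such a way that the level of a form can be read off from its components.

\subsection{Invariants of finite Weil representations}

A \emph{finite quadratic module} is a finite abelian group $\cA$ with a quadratic form $Q:\cA\to\Q/\Z$ whose bilinear form $(\cdot,\cdot)$ is non-degenerate. A subgroup $H$ is \emph{isotropic} if $Q$ vanishes on it, and \emph{Lagrangian} if moreover $H=H^\perp$. Recall that $\GL_n(\widehat\Z)$ acts transitively on the $n$-tuples generating a given finite abelian group. Indeed, a surjection from $\Z_p^n$ onto a finite $p$-group is the direct sum of a projective cover and a zero map.

Suppose that $\cA$ is a $p$-group. Call a function $\phi:\cA^n\to\CC$ \emph{invariant} if
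\begin{enumerate}
\item[(a)] it is supported on tuples generating an isotropic subgroup;
\item[(b)] $\phi(\xi g)=\phi(\xi)$ for $g\in\GL_n(\Z_p)$;
\item[(c)] $\phi(\xi',\xi_n)=|\cA|^{-1/2}\sum_{\eta\in\cA}e((\xi_n,\eta))\phi(\xi',\eta)$ for $\xi'\in\cA^{n-1}$ and $\xi_n\in\cA$.
\end{enumerate}
The next lemma is a case of the theorem of Nebe, Rains and Sloane on invariants of Clifford--Weil groups \cite[Chapter~5]{NRS06}. We include a direct proof.

\begin{lem}\label{lem:invariants}
The invariant functions are spanned by the characteristic functions $1_{\cC^n}$, where $\cC\subset\cA$ is Lagrangian.
\end{lem}

\begin{proof}
These functions are invariant. It suffices to show that an invariant $\phi$ orthogonal to all of them is zero. We argue by induction on $|\cA|$, the case $\cA=0$ being clear.

Let $H\neq0$ be isotropic. For $\xi\in(H^\perp)^n$ put $\phi_H(\xi)=\sum_{h\in H^n}\phi(\xi+h)$. This is a function on $(H^\perp/H)^n$ satisfying (a) and (b). It also satisfies (c): summing (c) over $H^n$ restricts $\eta$ to $H^\perp$ and produces the factor $|H||\cA|^{-1/2}=|H^\perp/H|^{-1/2}$. The Lagrangians of $H^\perp/H$ are the $\cC/H$ with $\cC\supset H$ Lagrangian. By induction $\phi_H=0$. Evaluating at $0$ gives
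\begin{equation}\label{eq:sumH}
\sum_{\xi\in H^n}\phi(\xi)=0\qquad\text{for every isotropic }H\neq0.
\end{equation}

By (b), $\phi(\xi)$ depends only on the subgroup $H$ generated by $\xi$. Denote it by $\phi(H)$. If $H$ is isotropic of order $p$, then \eqref{eq:sumH} gives $\phi(H)=-\phi(0)/(p^n-1)$. If $H$ is isotropic and cyclic of larger order, subtracting \eqref{eq:sumH} for $pH$ from \eqref{eq:sumH} for $H$ gives $\phi(H)=0$. Let $k$ be the number of $\eta\in\cA$ of order $p$ with $Q(\eta)=0$. Then (c) at $\xi=0$ reads
\[
|\cA|^{1/2}\phi(0)=\Big(1-\frac k{p^n-1}\Big)\phi(0).
\]
As $|\cA|>1$, this forces $\phi(0)=0$. Now \eqref{eq:sumH} gives $\phi(H)=0$ for every isotropic $H$ generated by $n$ elements, by induction on $|H|$. By (a), $\phi=0$.
\end{proof}

\subsection{New vectors}

Let $\Lambda$ be a lattice, $V=\Lambda\otimes\Q$ and $\cD=\Lambda^\vee/\Lambda$. We identify the functions on $\cD^n$ with the subspace $\cS_\Lambda\subset\cS(V(\Af)^n)$ of functions supported on $(\Lambda^\vee\otimes\widehat\Z)^n$ and invariant under $(\Lambda\otimes\widehat\Z)^n$. The characteristic function $\delta_\mu$ of $\mu\in\cD^n$ satisfies $\theta(\delta_\mu)=\theta_{\Lambda,\mu}$. The group $\tK$ preserves $\cS_\Lambda$ and the inner product for which the $\delta_\mu$ are orthonormal.

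The lattices $\Lambda'\supset\Lambda$ correspond to the isotropic subgroups $H=\Lambda'/\Lambda$ of $\cD$. The subspace $\cS_{\Lambda'}\subset\cS_\Lambda$ consists of the functions supported on $(H^\perp)^n$ and invariant under $H^n$. Let $\cS_\Lambda^\old$ be the sum of the $\cS_{\Lambda'}$ with $\Lambda'\supsetneq\Lambda$, and let $\cS_\Lambda^\new$ be its orthogonal complement. Both are stable under $\tK$ and $\Or(\Lambda)$. An old function vanishes on every tuple generating $\cD$.

Fix a basis $x_\Lambda\in V^n$ of $\Lambda^\vee$. For quadratic spaces over finite fields, a result of the following type is due to Montealegre-Mora and Gross \cite{MG21}.

\begin{prop}\label{prop:new}
If $\varphi\in\cS_\Lambda^\new$ is non-zero, there is $k\in\tK$ such that $(k\varphi)(x_\Lambda)\neq0$.
\end{prop}

\begin{proof}
We first describe the commutant of $\tK$ on $\cS_\Lambda$. Let $\cA=\cD\oplus\cD$ with the form $Q(d,d')=Q(d)-Q(d')$. The matrix of an endomorphism in the basis $(\delta_\mu)$ is a function on $\cD^n\times\cD^n=\cA^n$. The space $\cS_\Lambda$ is the tensor product of the spaces attached to the $p$-parts of $\cD$, and the commutant is the tensor product of the local commutants. By \S\ref{subsubsec:weil}, commuting with $\nn(b)$, $\mm(g)$ and $\iota\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ at $p$ gives conditions (a), (b) and (c) respectively. By Lemma~\ref{lem:invariants}, every element of the commutant is a combination of the operators $P_\cC$ with matrix $1_{\cC^n}$, where $\cC\subset\cA$ is Lagrangian.

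Given $\cC$, consider the isotropic subgroup $H=\{d\in\cD:(d,0)\in\cC\}$. The image of $P_\cC$ consists of functions supported on $(H^\perp)^n$ and invariant under $H^n$. If $H\neq0$, it is therefore old. If $H=0$, then $|\cC|=|\cD|$ implies that $\cC=\{(\sigma d,d):d\in\cD\}$ for an isometry $\sigma$ of $\cD$. In that case $P_\cC$ is the operator $\delta_\mu\mapsto\delta_{\sigma\mu}$, which we also denote by $\sigma$.

Now let $E\subset\cS_\Lambda^\new$ be the span of the $k\varphi$, and let $P$ be the orthogonal projection onto $E$. It commutes with $\tK$, so
\[
P=\sum_{\sigma\in\Or(\cD)}\lambda_\sigma\sigma+P',
\]
where $P'$ has old image. Let $\mu\in\cD^n$ be the class of $x_\Lambda$, and suppose that every element of $E$ vanishes at $\mu$. Then $P\delta_\mu=0$, so $\sum_\sigma\lambda_\sigma\delta_{\sigma\mu}$ is old. But $\mu$ generates $\cD$, so the tuples $\sigma\mu$ are distinct and generate $\cD$. Hence all $\lambda_\sigma$ vanish. Then $E$ is both old and new, contradicting $\varphi\neq0$.
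\end{proof}

\subsection{Proof of Theorem~\ref{thm:span}}

Theorem~\ref{thm:span} follows from \eqref{eq:transformation} and the next statement. The comparison of determinants in its proof is the one used for singular forms in \cite{Fre77}.

\begin{theorem}\label{thm:decomposition}
Let $\Lambda$ run over representatives of the isometry classes of lattices. The map $\theta$ induces an isomorphism of $\tK$-modules
\[
\bigoplus_\Lambda(\cS_\Lambda^\new)^{\Or(\Lambda)}\longrightarrow\cM.
\]
The subspace $M_{n/2}(\Gamma(N))$ corresponds to the sum over the $\Lambda$ with $N_\Lambda\mid N$.
\end{theorem}

\begin{proof}
Every Schwartz function lies in some $\cS_\Lambda$, and $\cS_\Lambda=\sum_{\Lambda'\supset\Lambda}\cS_{\Lambda'}^\new$ by induction on $\det\Lambda$. Averaging a function over $\Or(\Lambda')$ does not change its theta series. The map is therefore onto, by Theorem~\ref{thm:MTheta}.

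Suppose that $\sum\theta(\varphi_\Lambda)=0$ is a non-trivial relation. Choose $\Lambda$ of largest determinant with $\varphi_\Lambda\neq0$. By Proposition~\ref{prop:new}, after applying an element of $\tK$ to the relation we may assume that $\varphi_\Lambda(x_\Lambda)\neq0$. Put $T_\Lambda=Q(x_\Lambda)$. The tuples $x\in(\Lambda'^\vee)^n$ with $Q(x)=T_\Lambda$ correspond to isometric embeddings $\Lambda^\vee\to\Lambda'^\vee$. The square of the index of such an embedding is $\det\Lambda'/\det\Lambda$. If $\det\Lambda'\leq\det\Lambda$, it must be an isomorphism. So the coefficient of the relation at $T_\Lambda$ is
\[
\sum_{\sigma\in\Or(\Lambda)}\varphi_\Lambda(\sigma x_\Lambda)=|\Or(\Lambda)|\,\varphi_\Lambda(x_\Lambda)\neq0,
\]
a contradiction. This proves injectivity.

Let $f=\sum\theta(\varphi_\Lambda)$ lie in $M_{n/2}(\Gamma(N))$. By injectivity, each $\varphi_\Lambda$ is fixed by $K(N)$. Suppose that $\varphi_\Lambda\neq0$, and choose $k\in\tK$ with $(k\varphi_\Lambda)(x_\Lambda)\neq0$. As $K(N)$ is normal, $k\varphi_\Lambda$ is fixed by $\nn(Nb)$ for all $b\in\Sym_n(\Z)$. By \eqref{eq:weil}, $N\tr(T_\Lambda b)\in\Z$. Taking $b=v\,{}^tv$ with $v\in\Z^n$ gives $NQ(\Lambda^\vee)\subset\Z$, that is, $N_\Lambda\mid N$. Conversely, if $N_\Lambda\mid N$ then $\theta(\cS_\Lambda)\subset M_{n/2}(\Gamma(N))$ by \eqref{eq:transformation}.
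\end{proof}

\section{Forms with character}\label{sec:basis}

It remains to project the generators of Theorem~\ref{thm:span} to $M_{n/2}(\Gamma_0(N),\chi)$ and to extract a basis.

\subsection{Proof of Theorem~\ref{thm:basis}}\label{subsec:basis}

\subsubsection{Modularity}
Let $(L,\psi)$ satisfy (i) and (ii), and put $\Lambda=r_\psi L$. Then $N_\Lambda\mid N$ by \eqref{eq:levels}, $\chi_\Lambda=\chi_L$, and
\[
\theta_L^\psi=\sum_{\mu\in(L/\Lambda)^n}\psi(\det\mu)\,\theta_{\Lambda,\mu}.
\]
Apply \eqref{eq:transformation} with $\gamma\in\Gamma_0(N)$. The exponential factor is $1$ because $L$ is even. Substituting $\mu A^{-1}$ for $\mu$ produces the factor $\overline\psi(\det A)=\psi(\det D)$. Hence $\theta_L^\psi\in M_{n/2}(\Gamma_0(N),\chi)$. If (iii) fails for some $\sigma$, the substitution $x\mapsto\sigma x$ shows that $\theta_L^\psi=0$.

\subsubsection{Linear independence}
By (ii), the lattice $L$ determines $\psi$. In a non-trivial relation among the series of the theorem, choose a lattice $L$ of least determinant that occurs. Let $x$ be the basis of $L$ used to define $\theta_L^\psi$. No other lattice in the relation contains an isometric copy of $L$, so only $\theta_L^\psi$ contributes to the coefficient at $Q(x)$. Its coefficient there is $\sum_{\sigma\in\Or(L)}\psi(\det\sigma)=|\Or(L)|$ by (iii). This is a contradiction.

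\subsubsection{Generation}
Consider the projection of $M_{n/2}(\Gamma(N))$ onto $M_{n/2}(\Gamma_0(N),\chi)$ given by
\[
\pi_\chi f=\frac1{[\Gamma_0(N):\Gamma(N)]}\sum_{\gamma\in\Gamma(N)\backslash\Gamma_0(N)}\overline\chi(\det D)J(\gamma,Z)^{-1}f(\gamma Z).
\]
By Theorem~\ref{thm:span}, its image is spanned by the $\pi_\chi\theta_{\Lambda,\mu}$ with $N_\Lambda\mid N$. Fix such a $\Lambda$, and let $\psi$ be the primitive character inducing $\chi\chi_\Lambda$. The map $\gamma\mapsto(A,A\,{}^tB)$ is a bijection from $\Gamma(N)\backslash\Gamma_0(N)$ to $\GL_n(\Z/N)\times\Sym_n(\Z/N)$. By \eqref{eq:transformation}, $\pi_\chi\theta_{\Lambda,\mu}$ is thus a multiple of
\[
\sum_{b\in\Sym_n(\Z/N)}e(\tr Q(\mu)b)\sum_{A\in\GL_n(\Z/N)}\psi(\det A)\,\theta_{\Lambda,\mu A}.
\]
The first sum vanishes unless $\mu$ generates an isotropic subgroup. So $\pi_\chi\theta_{\Lambda,\mu}\in\theta(\mathcal I)$, where $\mathcal I\subset\cS_\Lambda$ is the space of functions which are supported on tuples generating an isotropic subgroup and satisfy
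\[
\varphi(\xi g)=\psi(\det g)\varphi(\xi),\qquad g\in\GL_n(\widehat\Z).
\]

Let $\varphi\in\mathcal I$ be non-zero. Among the subgroups generated by tuples in its support, choose one of largest order. It is isotropic, so it has the form $L/\Lambda$ for a lattice $L$. Choose a basis $x$ of $L$ such that $d_1x_1,\dots,d_nx_n$ is a basis of $\Lambda$, with $d_1\mid\dots\mid d_n$. By transitivity on generating tuples, $\varphi(x)\neq0$. If $u\in\widehat\Z^\times$ and $u\equiv1\bmod d_1$, then $\diag(u,1,\dots,1)$ fixes the class of $x$, so $\psi(u)=1$. Hence $r_\psi\mid d_1$, which means that $\Lambda\subset r_\psi L$.

By \eqref{eq:levels}, $(L,\psi)$ satisfies (i). It satisfies (ii) because $\chi_L=\chi_\Lambda$. Moreover, the function $\varphi_L$ equal to $\psi(\det y)$ for $y\in L^n$ and to zero elsewhere is invariant under $\Lambda^n$, and it belongs to $\mathcal I$. Here we take determinants in the basis $x$, so $\theta(\varphi_L)=\pm\theta_L^\psi$.

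The difference $\varphi-\varphi(x)\varphi_L$ vanishes on all tuples generating $L/\Lambda$, and agrees with $\varphi$ outside $(L/\Lambda)^n$. We have thus removed one subgroup of largest order and introduced only smaller ones. After finitely many steps, $\varphi$ is written as a combination of functions $\varphi_L$. So $\theta(\mathcal I)$ is spanned by series $\theta_L^\psi$ satisfying (i) and (ii). Those which fail (iii) are zero, and the proof is complete. \qed

\subsection{Proof of Corollary~\ref{cor:weightone}}\label{subsec:weightone}

A lattice of rank two is $\Z^2$ with a form $tq$, where $t\geq1$ and $q=[a,b,c]$ is a primitive positive form, of discriminant $-\Delta$. Its dual carries the form $(t\Delta)^{-1}[c,-b,a]$, so $N_L=t\Delta$. The character $\chi_L$ is odd, of conductor $d_\Delta$.

For trivial $\chi$, condition (ii) of Theorem~\ref{thm:basis} gives $\psi=\chi_L$, and (i) becomes $t\Delta d_\Delta^2\mid N$. Condition (iii) says that $q$ has no automorphism of determinant $-1$, that is, its class differs from its inverse. Isometry classes of lattices identify a class with its inverse. For given $t$ and $\Delta$ there are therefore $\frac12(h(-\Delta)-h_2(-\Delta))$ lattices satisfying (iii). Summing over $t$ gives the formula.

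Write $\Delta=d_\Delta m^2$. The inequality $d_\Delta^3m^2\leq972$ leaves exactly the following discriminants.
\[
\begin{array}{c|ccccccccccc}
\Delta&3&12&27&48&75&108&4&16&36&7&8\\\hline
\Delta d_\Delta^2&27&108&243&432&675&972&64&256&576&343&512\\
h(-\Delta)&1&1&1&2&2&3&1&1&2&1&1
\end{array}
\]
Only $\Delta=108$ has $h\neq h_2$. Its classes are $[1,0,27]$ and $[4,\pm2,7]$. So the space vanishes for $N<972$, and for $N=972$ it is spanned by $\theta_L^\psi$ with $L=[4,2,7]$ and $\psi=\left(\frac{\cdot}{3}\right)$. \qed

\end{document}
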